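\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newdefinition{definition}{Definition}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bM}{\mathbb{M}}

\begin{document}
\begin{frontmatter}

\title{Local weak limits for growing networks with arbitrary in-component attachment rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider directed random networks in which each new vertex sends a random number of edges to older vertices, chosen with probability proportional to an arbitrary positive function of their marked in-components. Assuming only that the out-degree has finite mean, we prove that such a network almost surely has at most one local weak limit point with finite in-components. This limit is an explicit tree, a many-parent form of the stable pedigree of branching process theory. It is attained along a sequence of network sizes exactly when no condensation occurs along that sequence. We then rule out condensation, under a Malthusian condition, for rules dominated by a rule with diminishing returns. Special cases include nonlinear preferential attachment with several edges per vertex, all rules bounded above and below, and attachment by sublinear powers of PageRank or Katz centrality. Collapsed branching processes and copying models are also covered. In each case the limit describes in- and out-neighborhoods jointly. An example shows that convergence can fail once the weights may look one step along outgoing edges.
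\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns directed random networks that are built one vertex at a time. Each new vertex carries a random mark, which fixes its number of outgoing edges. It sends each edge to an older vertex $v$ with probability proportional to a weight $w(C_v)$, where $C_v$ is the in-component of $v$: the marked subgraph formed by all vertices from which $v$ can be reached. We do not restrict the form of $w$. It may be a nonlinear function of the degree of $v$, its PageRank, its $h$-index or its number of descendants, and it may involve fitness values anywhere in $C_v$.

We ask whether such a network has a local weak limit in the sense of \cite{AS,BS}, that is, whether the empirical distribution of the neighborhoods of its vertices converges. For trees with degree-dependent weights the answer is classical. The tree embeds in a Crump--Mode--Jagers process, and the theory of \cite{Nerman,JN,NJ,Aldous} gives the limit under a Malthusian condition \cite{RTV}. Other weights on trees have been treated individually, among them weights involving the marks of neighbors \cite{FI}, PageRank \cite{BBH} and the accumulated degree \cite{BHHR}.

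With several edges per vertex the embedding is lost. Affine preferential attachment is handled through its P\'olya urn representation \cite{BBCS,GHHR}, and affine models with attributes are studied in \cite{ABBP}. The model of \cite{DM} allows concave attachment functions, but its normalization is deterministic. Collapsed branching processes (CBP), introduced in \cite{GH}, are obtained by merging nodes of a tree, and their in-components are analyzed by Banerjee, Deka and Olvera-Cravioto \cite{BDO}. That paper leaves open the local limit of nonlinear preferential attachment with several edges per vertex, and the joint limit of in- and out-components for the CBP. It also asks for a general way to obtain joint limits for networks with cycles.

Our main contribution is a limit theory for all in-component rules at once. Theorem~\ref{T.Main} makes no growth, monotonicity or continuity assumption on $w$. It shows that the only possible local limit with finite in-components is an explicit tree, and that the only obstruction to convergence is condensation, meaning that a positive fraction of the edges goes to vertices with diverging in-components. The existence of a Malthusian rate is a conclusion of this theorem. Theorem~\ref{T.Sub} excludes condensation for rules dominated by a monotone submodular rule. For submodular rules it reduces the question to a condition on a single tree-valued Markov chain, and this condition is sharp except in a boundary case. The two open problems above are special cases, for out-degrees with finite variance.

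The main difficulty is that the total weight is random and, for a general rule, depends on large in-components with many cycles. We do not try to estimate it directly. Along a subsequence, the subgraph counts obey rate equations in the spirit of \cite{KR}, driven by an unknown clock. Without condensation the clock solves a homogeneous renewal equation on a half-line, and a theorem of Choquet--Deny type \cite{LR} forces exponential growth. To exclude condensation we unfold each in-component into a tree. A cycle makes several branches of this tree grow simultaneously, and for a submodular functional this can only lower the expected gain. The idea that submodularity passes from local rates to the outcome of a growth process is due to Mossel and Roch \cite{MR}, in the setting of influence spreading. We prove the version needed here.

We note the limits of these results. Marks take countably many values, the convergence in Theorem~\ref{T.Sub} is in probability, and limits with infinite in-components are not classified. Rules that also depend on the type of the arriving vertex, as in \cite{BBC}, are outside our class.

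Section~\ref{S.Model} defines the networks, Section~\ref{S.Limit} constructs the limit and states the two theorems, and Section~\ref{S.Appl} gives applications and the counterexample. The proofs are in Section~\ref{S.Proofs}.

\section{The growth process}\label{S.Model}

Let $\bM$ be a countable set of marks, $h$ a strictly positive probability mass function on $\bM$, and $d:\bM\to\mathbb N=\{1,2,\dots\}$ the out-degree function. For a mark $\xi$ with law $h$ we put $D=d(\xi)$. We assume throughout that $\mu:=E[D]<\infty$.

A \emph{network} is a directed multigraph with marked vertices and the following labels. A vertex of mark $\xi$ has \emph{ports} $1,\dots,d(\xi)$. Each edge leaves its tail through a port used by no other edge, and ports may remain unused. Each edge enters its head at a \emph{site} $\alpha\in\mathbb N$. The edges entering a vertex are ranked, in our processes by order of creation. Isomorphisms respect all of these data. Sites are only needed for the CBP; elsewhere one site per vertex is enough.

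A \emph{shape} is a finite rooted network, up to isomorphism, in which every vertex has a directed path to the root. We write $\deg(C)$ for the in-degree of the root of $C$. A network is a \emph{tree} if its underlying undirected multigraph is one, and a shape that is a tree is an \emph{in-tree}. The \emph{in-component} $C_v$ is the subnetwork induced by all vertices with a directed path to $v$, including $v$ and rooted there.

\begin{definition}
A \emph{rule} assigns a number $w(C,\alpha)\ge0$ to each shape $C$ and site $\alpha$, in such a way that for each $C$ the set $\{\alpha:w(C,\alpha)>0\}$ is finite and nonempty. We put $w(C)=\sum_\alpha w(C,\alpha)$.
\end{definition}

The network $G_1$ is a single vertex with a mark of law $h$ and no edges. Write $C_v(n)$ for the in-component of $v$ in $G_n$. To obtain $G_{n+1}$, add a vertex $n+1$ with an independent mark of law $h$ and out-degree $D_{n+1}$. Join each of its ports in turn, independently, to site $\alpha$ of vertex $v\le n$ with probability
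\[
\frac{w(C_v(n),\alpha)}{W_n},\qquad W_n=\sum_{v\le n}w(C_v(n)).
\]

In the \emph{sequential version}, the weights are recomputed after each edge is placed. In this version $G_1$ may carry loops, and the new vertex may offer its own sites to its edges, provided that their total weight before its first loop is bounded by a function of its mark. We mean the first version unless we say otherwise.

The CBP of \cite{GH,BDO} with attachment function $f$ is a sequential process of this kind. The mark of a vertex is its out-degree $D$, its sites are the $D$ nodes merged into it, and a site that has received $k$ edges has weight $f(k+1)$.

\section{Convergence to the stable pedigree}\label{S.Limit}

The limit is built from a continuous-time Markov chain $\{\cT(t):t\ge0\}$ on in-trees, which we call the \emph{tree process} of $w$. It starts from one vertex with a mark of law $h$. Write $T_u$ for the in-component of $u$ in $T$. In state $T$, for each $u\in T$, site $\alpha$, mark $\xi$ and port $j\le d(\xi)$, a new leaf of mark $\xi$ is joined through port $j$ to site $\alpha$ of $u$ at rate
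\[
w(T_u,\alpha)\,h(\xi)/\mu .
\]
Thus $u$ gains children at rate $w(T_u)$, and their marks have the size-biased law $d(\xi)h(\xi)/\mu$. Let $\zeta$ be the explosion time, and define
\[
M(t)=E[w(\cT(t));\,t<\zeta],\qquad
\hat\rho(\theta)=\frac1\mu\int_0^\infty e^{-\theta t}M(t)\,dt .
\]
We call $w$ \emph{Malthusian} if $\zeta=\infty$ a.s.\ and $\hat\rho(\lambda)=1$ for some $\lambda>0$. Such a $\lambda$ is unique.

\begin{definition}\label{D.Ped}
For a Malthusian rule, the \emph{stable pedigree} $\cP=\bigcup_r\cP_r$ is constructed in rounds, on the time axis $(-\infty,0]$.
\begin{enumerate}
\item The root is born at time $-\chi$, where $\chi$ is exponential with rate $\lambda$. Its in-component grows as the tree process until time $0$. This gives $\cP_0$.
\item For each unused port of each vertex $x\in\cP_r$, with birth time $t_x$, independently sample an age $a$, a history $(\cT(t))_{t\le a}$ and a site $\alpha$ from the probability measure
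\[
\mu^{-1}e^{-\lambda a}\,w(\cT(a),\alpha)\,da\,dP .
\]
Create a vertex $y$, born at time $t_x-a$, whose in-component has this history. At time $t_x$, join the port to site $\alpha$ of $y$. From then until time $0$, the in-component of $y$ keeps growing at the rates of the tree process, except that the part $C_x$ follows the history already constructed for it. This gives $\cP_{r+1}$.
\end{enumerate}
\end{definition}

Balls in a network are taken in the undirected graph distance and retain directions and labels. A sequence of finite networks \emph{converges locally} to a random locally finite rooted network if, for each $r$, the law of the $r$-ball around a uniform vertex converges to that of the $r$-ball around the root. For random $G_n$ we apply this definition to the empirical laws given $G_n$.

For a set $\cK$ of shapes, let
\[
B_n(\cK)=\sum_{v\le n}\deg(C_v(n))\,1(C_v(n)\notin\cK)
\]
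be the number of edges whose head has its in-component outside $\cK$. We say that there is \emph{no condensation along} a sequence $n_k\to\infty$ if
\[
\inf_{\cK\text{ finite}}\ \limsup_{k\to\infty}\frac{B_{n_k}(\cK)}{n_k}=0 .
\]

\begin{theorem}\label{T.Main}
Let $w$ be any rule, used in either version of the process. With probability one, the following are equivalent for every sequence $n_k\to\infty$:
\begin{enumerate}
\item[(a)] There is no condensation along $(n_k)$.
\item[(b)] $G_{n_k}$ converges locally to some random network whose in-components are all finite.
\item[(c)] The rule is Malthusian, each $\cP_r$ is a.s.\ finite, and $G_{n_k}$ converges locally to $\cP$.
\end{enumerate}
\end{theorem}

The proof also shows that in this case $C_v(n_k)$, for uniform $v$, converges in total variation to $\cT(\chi)$. Every function of the in-component therefore has a limit law. All neighborhood frequencies can be computed from the finite recursion \eqref{E.Rec} below.

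To state the second theorem, consider real functions $F$ of finite rooted trees with marks but without ports, sites or ranks. Write $T+a$ for $T$ with a new leaf $a$, of any mark, attached to one of its vertices. We call $F$ \emph{monotone} if $F(T+a)\ge F(T)$, and \emph{submodular} if
\[
F(T+a+b)-F(T+b)\le F(T+a)-F(T)
\]
whenever $a$ and $b$ are new leaves attached to vertices of $T$. Sums of such functions, and their compositions with nondecreasing concave functions, are again monotone and submodular. The \emph{unfolding} $\hat C$ of a shape $C$ without directed cycles is the marked tree of all directed paths ending at its root.

\begin{assumption}\label{A.Main}
We have $w_*:=\inf_Cw(C)>0$, and there are a monotone submodular function $\bar w$ and a number $\theta>0$ such that:
\begin{enumerate}
\item[(i)] $w(C)\le\bar w(\hat C)$ for every shape $C$ without directed cycles.
\item[(ii)] The tree process $\bar\cT$ of $\bar w$ does not explode, and
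\[
\bar L:=\int_0^\infty e^{-\theta t}E[\bar w(\bar\cT(t))]\,dt<\infty .
\]
\item[(iii)] The function $\hat\rho$ of the rule $w$ satisfies $\hat\rho(\theta)>1$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{T.Sub}
Under Assumption~\ref{A.Main}, the rule is Malthusian and $G_n$ converges locally in probability to $\cP$.
\end{theorem}

\begin{remark}
Suppose that $w(C)=\bar w(\hat C)$ with $\bar w$ positive, bounded away from zero, monotone and submodular, and that the tree process does not explode. Let $\underline\theta=\inf\{\theta>0:\hat\rho(\theta)<\infty\}$ be finite. If $\lim_{\theta\downarrow\underline\theta}\hat\rho(\theta)>1$, which is the condition used for degree weights in \cite{RTV,BDO}, then Theorem~\ref{T.Sub} gives convergence. If this limit is less than $1$, then Theorem~\ref{T.Main} gives condensation along every sequence, almost surely. We leave open the case of equality.
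\end{remark}

\section{Applications of the limit theorems}\label{S.Appl}

We begin with rules that are controlled by the degree. They need not be monotone, and they may depend on the whole in-component.

\begin{corollary}\label{C.Deg}
Suppose that $0<w_*\le w(C)\le A(\xi)+c\deg(C)$, where $\xi$ is the mark of the root and $E[d(\xi)A(\xi)]<\infty$. If $\hat\rho(\theta)>1$ for some $\theta>c$, then $G_n$ converges locally in probability to $\cP$. In particular, this holds for every rule with $w_*\le w(C)\le A(\xi)+g(\deg(C))$, where $g(k)=o(k)$.
\end{corollary}

Nonlinear preferential attachment is the rule $w(C)=f(d(\xi)+\deg(C))$, for which
\[
\hat\rho(\theta)=\frac1\mu\sum_{k\ge1}E\prod_{j=0}^{k-1}\frac{f(D+j)}{\theta+f(D+j)} .
\]
Let $E[D^2]<\infty$, $\inf f>0$ and $f(k)/k\to c<\infty$. The corollary gives the local limit whenever $\hat\rho(\theta)>1$ for some $\theta>c$, and so always when $c=0$.

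The next rules are unbounded and nonlinear, and can have infinite range. Let $P_k(C)$ be the number of directed paths of length $k$ ending at the root of $C$.

\begin{corollary}\label{C.PR}
Let all out-degrees equal $d$. Let $a_0>0$ and $a_k\ge0$, and suppose that $\Phi(z)=\sum_ka_kz^k$ is finite for some $z>d$. For every $\gamma\in(0,1)$, the network grown by the rule
\[
w(C)=\Big(\sum_{k\ge0}a_kP_k(C)\Big)^\gamma
\]
converges locally in probability to $\cP$.
\end{corollary}

The choice $a_k=(1-c)(c/d)^k$ gives PageRank with any damping factor $c\in(0,1)$. The choice $a_k=\beta^k$ with $\beta d<1$ gives Katz centrality.

\begin{corollary}\label{C.CBP}
Consider the CBP under \cite[Assumption 1]{BDO}: $0<f_*\le f(k)\le C_fk$, and $\lim_{\theta\downarrow\underline\theta}\hat\rho(\theta)>1$. If $E[D^2]<\infty$, then the CBP converges locally in probability to $\cP$.
\end{corollary}

The out-component of the root of $\cP$ is a Galton--Watson tree, apart from the offspring law of the root itself, as anticipated in \cite{BDO}.

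\begin{remark}
In \cite[Theorem 1]{BDO}, all marks in the limiting in-component are given the law $h$. When $D$ is not constant, the non-root marks must be size-biased instead. Indeed, let $d_0<\mu$ be the smallest out-degree. The average number of edges that a vertex receives from vertices of out-degree $d_0$ tends to $d_0h(d_0)$. Unbiased marks would give the larger value $\mu h(d_0)$ in the limit, contrary to Fatou's lemma. The limiting in-degree distribution in \cite{BDO} is unaffected.
\end{remark}

Networks with many short cycles can be treated by viewing the edges of $G_n$ as probes. Let all out-degrees equal $d$. Let a mark be a list $(j_i,\omega_i)_{i\le m}$, where $j_i\le d$ and $\omega_i$ is a finite, possibly empty, word in the letters $1,\dots,m$. Define a graph $G_n'$ in which every vertex has $m$ numbered \emph{links}, those of vertex $1$ being loops. To find the $i$th link of $x$, start at the head of its $j_i$th edge and follow the links numbered by the letters of $\omega_i$. This scheme includes the linear growth copying model of \cite{Kumar}, and triadic closure along outgoing links.

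\begin{corollary}\label{C.Copy}
Suppose that Assumption~\ref{A.Main} holds and that $w(C,\alpha)$ does not depend on the mark of the root. Consider the multitype Galton--Watson process in which the children of an individual of type $i$ are the letters of $\omega_i$, for an independent mark. If this process dies out a.s.\ from every type, then $G'_n$ converges locally in probability to the graph of links constructed from $\cP$.
\end{corollary}

Finally, by Corollary~\ref{C.Deg} every in-component rule with values in $[1/2,3/2]$ has a local limit. This fails if outgoing edges can be inspected. The mechanism is a cyclic competition between types, as in \cite{HJ}.

\begin{proposition}\label{P.Osc}
There is a process with four marks and constant out-degree, in which each weight lies in $[1/2,3/2]$ and depends only on the marks of the vertex and its out-neighbors, such that $G_n$ does not converge locally in probability, even to a random law.
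\end{proposition}

\section{Proofs}\label{S.Proofs}

The following notation is used throughout.
\begin{itemize}
\item $\cF_k$ is the $\sigma$-field generated by $G_k$. We write $Q$ for the generator of the tree process, and $E_T$ for expectation when a tree-valued chain starts from $T$.
\item A set of shapes is \emph{hereditary} if it contains, with each shape, all its subnetworks that are shapes with the same root. An in-component that has left such a set never returns.
\item For a finite connected network $H$, a \emph{copy} of $H$ in $G$ is an isomorphism onto a subnetwork that contains every edge of $G$ entering any of its vertices. $N_H(k)$ is the number of copies in $G_k$. For a shape $C$, $N_C(k)$ is the number of $v$ with $C_v(k)=C$.
\item $K_0(v)=C_v$, and $K_{r+1}(v)$ is the union of $K_r(v)$ and the in-components of the heads of all edges with tail in $K_r(v)$. It is rooted at $v$. The network $K_r(v)$ contains the $r$-ball around $v$.
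\item An \emph{$r$-pattern} is a finite tree network $H$ with root $o$ such that $K_r(o)=H$ and, if $r\ge1$, all ports in $K_{r-1}(o)$ are used. In this case $N_H(k)$ is the number of $v$ with $K_r(v)\simeq H$. Whenever $\cP_r$ is finite, it is an $r$-pattern.
\end{itemize}

\subsection{Counting copies}

\begin{lemma}\label{L.Copies}
Each vertex of a network lies in at most $|H|$ copies of $H$. Moreover, $N_H(k)\le k$, $|N_H(k+1)-N_H(k)|\le|H|(1+D_{k+1})$, and the martingale part of $N_H(k)$ is $o(k)$ a.s.
\end{lemma}

\begin{proof}
A copy preserves ports and ranks, so the image of one vertex determines the images of its neighbors, and hence the whole copy. This gives the first two claims. A copy created in one step contains the new vertex, and a destroyed copy contains the head of a new edge. This gives the third. For the last, split the increments according to whether $D_{k+1}\le J$. Apply the strong law for bounded martingale differences to the first part and the strong law for $(1+D)1(D>J)$ to the second, and let $J\to\infty$.
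\end{proof}

Call $x\in H$ \emph{removable} if it has no incoming edges, each of its edges is ranked last at its head, and these edges lead to distinct components $H_1,\dots,H_p$ of $H-x$. Here $p=0$ if $H$ is an isolated vertex. Let $w_l=w(C,\alpha)$, where the $l$th of these edges enters site $\alpha$ of a vertex whose in-component in $H_l$ is $C$. Let $\xi_x$ be the mark of $x$, and let $w[H]=\sum_{v\in H}w(C_v)$, with in-components taken in $H$. For a family $\phi=(\phi_H)$ and $\Omega\in(0,\infty]$, define
\[
\Gamma_H(\phi,\Omega)=\sum_{x\text{ removable}}h(\xi_x)\prod_{l=1}^p\frac{w_l\,\phi_{H_l}}{\Omega}-\frac{\mu\,w[H]\,\phi_H}{\Omega}.
\]
For a Malthusian rule, define $\pi$ by $\pi_H=\Gamma_H(\pi,\mu\lambda)$, that is,
\begin{equation}\label{E.Rec}
\Big(1+\frac{w[H]}{\lambda}\Big)\pi_H=\sum_{x\text{ removable}}h(\xi_x)\prod_{l=1}^p\frac{w_l\,\pi_{H_l}}{\mu\lambda}.
\end{equation}
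By induction on $|H|$, we have $\pi_H=0$ unless $H$ is a tree.

\begin{lemma}\label{L.Ped}
For a Malthusian rule and an $r$-pattern $H$, we have $P(\cP_r\simeq H)=\pi_H$.
\end{lemma}

\begin{proof}
For any finite tree network $H$, consider birth times $t_v<0$ such that tails are born after heads and ranks agree with the order of birth of the tails. Let $C_v(t)$ be the part of $C_v$ born by time $t$, and let $I_H$ be the integral over all such birth times of
\begin{equation}\label{E.Dens}
\prod_{v\in H}\Big[\lambda e^{\lambda t_v}h(\xi_v)\,e^{-\int_{t_v}^0w(C_v(t))dt}\Big]
\prod_{e=(x\to y)}\frac{w(C_y(t_x-),\alpha_e)}{\mu\lambda e^{\lambda t_x}},
\end{equation}
where $\alpha_e$ is the site of $e$.

Suppose $H$ is an $r$-pattern, and compare \eqref{E.Dens} with Definition~\ref{D.Ped}. The root contributes the density $\lambda e^{\lambda t_o}h(\xi_o)$. Every other vertex is generated together with one edge $x\to y$. If it is the child $x$, it contributes the rate $h(\xi_x)w(C_y(t_x-),\alpha_e)/\mu$. If it is the parent $y$, it contributes $h(\xi_y)e^{-\lambda(t_x-t_y)}w(C_y(t_x-),\alpha_e)/\mu$. In both cases this is the product of its own factor $\lambda e^{\lambda t_v}h(\xi_v)$ and the factor of that edge. The remaining exponentials are the probabilities that no other births occur. Since a rooted network has no nontrivial automorphism, $P(\cP_r\simeq H)=I_H$.

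It remains to show that $I$ satisfies \eqref{E.Rec}. The youngest vertex $x$ is removable; let it be born at time $t$. A tree has one more vertex than edges, so replacing the horizon $0$ by $t$ multiplies $I_{H_l}$ by $e^{\lambda t}$. Therefore
\[
I_H=\sum_{x\text{ removable}}\int_{-\infty}^0\lambda e^{\lambda t}h(\xi_x)\,e^{w[H]t}\prod_{l=1}^p\frac{w_l\,e^{\lambda t}I_{H_l}}{\mu\lambda e^{\lambda t}}\,dt ,
\]
which is \eqref{E.Rec}.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Main}}

Fix increasing finite hereditary sets $\cK_i$ that exhaust the shapes. Let $\bM_i$ be the set of marks whose isolated vertex belongs to $\cK_i$. Let $\mathcal E_{k,i}$ be the event that the mark of vertex $k+1$ is outside $\bM_i$, or that one of its edges goes to some $v\le k$ with $C_v(k)\notin\cK_i$.

We discard once and for all a null set, outside which the following countably many statements hold: the conclusion of Lemma~\ref{L.Copies} for every $H$; the strong laws for $1(\xi\notin\bM_i)$ and $(1+D)1(D>J)$; and $\sum_{k<n}(1(\mathcal E_{k,i})-P(\mathcal E_{k,i}|\cF_k))=o(n)$ for every $i$. The rest of the argument is pathwise.

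Suppose there is no condensation along a sequence, whose terms we denote by $n$. Then
\[
\epsilon_i:=\limsup_n B_n(\cK_i)/n+h(\bM\setminus\bM_i)\longrightarrow0 .
\]
By Lemma~\ref{L.Copies} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which, for every $H$,
\[
N_H(\lfloor sn\rfloor)/n\to\phi_H(s)\quad\text{uniformly in }s\in[0,1],
\]
with $\phi_H$ Lipschitz and $\phi_H(0)=0$. A vertex with $C_v(k)\notin\cK_i$, $k\le n$, either contributes to $B_n(\cK_i)$ or has its mark outside $\bM_i$. Hence
\begin{equation}\label{E.Mass}
\sum_{C\in\cK_i}\phi_C(s)\ge s-\epsilon_i,\qquad \sum_C\phi_C(s)=s .
\end{equation}
Put
\[
\Omega_i(s)=\sum_{C\in\cK_i}w(C)\phi_C(s),\qquad \Omega(s)=\lim_{i\to\infty}\Omega_i(s).
\]
By \eqref{E.Mass}, for each $\delta>0$ the functions $\Omega_i$ are bounded away from zero on $[\delta,1]$, uniformly in large $i$.

\begin{lemma}\label{L.Fluid}
For a.e.\ $s\in(0,1)$ we have $\Omega(s)<\infty$ and
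\begin{equation}\label{E.ODE}
\phi_H'(s)=\Gamma_H(\phi(s),\Omega(s))\quad\text{for every }H .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$ and a large $i$, and let $\delta n\le k<n$. Constants in $O(\cdot)$ may depend on $\delta$, $i$ and $H$. Let $W_k^i=\sum_{C\in\cK_i}w(C)N_C(k)$, which is of order $n$. Let $q_k$ be the conditional law, given $\cF_k$, of the mark of vertex $k+1$ and the vertices and sites it chooses. Let $q_k^i$ be the law under which the mark has law $h$ and the choices are independent, each with probabilities $w(C_v(k),\alpha)1(C_v(k)\in\cK_i)/W_k^i$.

We first compare these laws. Call an outcome \emph{regular} if $\mathcal E_{k,i}$ fails, no loop is formed, and the chosen vertices have pairwise disjoint in-components in $G_k$. Suppose the mark is in $\bM_i$ and the choices so far are regular. By Lemma~\ref{L.Copies}, only $O(1)$ in-components belonging to $\cK_i$ meet the in-components of the vertices already chosen. Their current weights range over a finite set of values, and the weight offered by the new vertex is $O(1)$. All other in-components in $\cK_i$ are unchanged, so in either version the current total weight is at least $W_k^i-O(1)$. It follows that
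\[
q_k(\text{not regular})\le P(\mathcal E_{k,i}|\cF_k)+O(1/n),
\]
and that $q_k\le(1+O(1/n))q_k^i$ on regular outcomes. The number of $k<n$ for which $\mathcal E_{k,i}$ occurs is at most $(\epsilon_i+o(1))n$. Therefore
\begin{equation}\label{E.TV}
\sum_{\delta n\le k<n}q_k(\text{not regular})\le(\epsilon_i+o(1))n,\qquad
\sum_{\delta n\le k<n}\|q_k-q_k^i\|_{TV}\le(\epsilon_i+o(1))n .
\end{equation}

Next we compute the drift of $N_H$ under $q_k^i$, taking $i$ so large that $\cK_i$ contains all in-components of $H$ and their subshapes. Each copy is destroyed with probability
\[
1-E[(1-w[H]/W_k^i)^D]=\mu w[H]/W_k^i+o(1/n).
\]
A copy is created when the new vertex plays the role of some $x\in H$ without incoming edges. The components of $H-x$ are then mapped to disjoint copies in $G_k$. If $x$ has $p$ edges and $H-x$ has fewer than $p$ components, the expected number of such creations is $O(1/n)$. Otherwise $x$ must be removable. By Lemma~\ref{L.Copies} there are $\prod_lN_{H_l}(k)+O(n^{p-1})$ tuples of disjoint copies of $H_1,\dots,H_p$. Each is completed with probability $(1+O(1/n))h(\xi_x)\prod_l(w_l/W_k^i)$, where the error accounts for the other ports of $x$ avoiding the tuple. So the drift is $\Gamma_H(\phi(k/n),\Omega_i(k/n))+o(1)$, uniformly in $k$.

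For any $J$, the drifts under $q_k$ and $q_k^i$ differ by at most
\[
2|H|\big((1+J)\|q_k-q_k^i\|_{TV}+E[1+D;D>J]\big).
\]
Sum over $\delta n\le k<sn$, divide by $n$, and use \eqref{E.TV} and Lemma~\ref{L.Copies}. Letting $n$, then $i$, then $J$ tend to infinity gives
\[
\phi_H(s)-\phi_H(\delta)=\int_\delta^s\Gamma_H(\phi(s'),\Omega(s'))\,ds' .
\]

Finally, an outcome that is regular for $i$ sends its first edge to a vertex with in-component in $\cK_i$. This has probability at most $W_k^i/W_k^j$ for every $j>i$. So \eqref{E.TV} gives $\int_\delta^1\Omega_i/\Omega_j\,ds\ge1-\delta-\epsilon_i$. Letting $j\to\infty$ shows that $\{s\in[\delta,1]:\Omega(s)=\infty\}$ has measure at most $\epsilon_i$, which is arbitrarily small.
\end{proof}

We use the following theorem of Lau and Rao \cite{LR}. Let $\nu$ be a $\sigma$-finite measure on $[0,\infty)$ with $\nu(\{0\})<1$. Let $g\ge0$ be locally integrable on $[0,\infty)$ and not a.e.\ zero, and suppose that $g(y)=\int g(y+a)\,\nu(da)$ for a.e.\ $y\ge0$. Then $g(y)=p(y)e^{-\lambda y}$ a.e., where $\int e^{-\lambda a}\nu(da)=1$ and every point in the support of $\nu$ is a period of $p$. In particular, $p$ is a.e.\ constant if the support contains an interval.

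\begin{lemma}\label{L.Ident}
The rule is Malthusian, and $\phi_H(s)=s\pi_H$ for all $H$ and $s$.
\end{lemma}

\begin{proof}
Given $\Omega$, the system \eqref{E.ODE} has at most one solution that is locally absolutely continuous on $(0,1]$ and vanishes at $0+$. Indeed, by induction on $|H|$, the difference $y$ of two solutions satisfies $y'=-\mu w[H]y/\Omega$, so $|y|$ is nonincreasing. The same induction gives $\phi_H=0$ when $H$ is not a tree.

Define the clock
\[
\tau(s)=-\int_s^1\frac{\mu}{\Omega(s')}\,ds',\qquad t_0=\tau(0+)\in[-\infty,0).
\]
It is locally Lipschitz on $(0,1]$, with $\tau'>0$ a.e. Its inverse $S:(t_0,0]\to(0,1]$ is therefore locally absolutely continuous, with $S'=\Omega(S)/\mu$ a.e. For in-trees $T$, equation \eqref{E.ODE} reads
\[
\phi_T'=P(\cT(0)=T)+\tau'\sum_{T'}\phi_{T'}Q(T',T),
\]
where the sum is finite. By the forward equations for the tree process and uniqueness,
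\begin{equation}\label{E.Duh}
\phi_T(s)=\int_0^sP\big(\cT(\tau(s)-\tau(s'))=T,\ \tau(s)-\tau(s')<\zeta\big)\,ds' .
\end{equation}
Multiplying by $w(T)$ and summing gives $\Omega(s)=\int_0^sM(\tau(s)-\tau(s'))\,ds'$.

Put $b(t)=\Omega(S(t))/\mu$ on $(t_0,0]$, and $b(t)=0$ for $t\le t_0$. Then $\int b=1$, and a change of variables gives
\[
b(t)=\int_0^\infty b(t-a)\,\nu(da)\quad(t\le0),\qquad
\nu(da)=\mu^{-1}M(a)1(a<-t_0)\,da .
\]
The function $b$ is positive on $(t_0,0]$ and a.e.\ finite. So the density of $\nu$ is a.e.\ finite, and $\nu$ is $\sigma$-finite. Also $M>0$ everywhere. The Lau--Rao theorem, applied to $g(y)=b(-y)$, shows that $b$ is a.e.\ a constant multiple of $e^{\lambda t}$ on all of $(-\infty,0]$, with $\int e^{-\lambda a}\nu(da)=1$. Hence $t_0=-\infty$ and $\hat\rho(\lambda)=1$. Since $\int b=1$, we get $\lambda>0$ and $b(t)=\lambda e^{\lambda t}$ a.e. Thus $S(t)=e^{\lambda t}$ and $\Omega(s)=\mu\lambda s$ a.e.

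Summing \eqref{E.Duh} over $T$ at $s=1$ and using \eqref{E.Mass} gives $\int_0^1P(\zeta>-\tau(s'))\,ds'=1$, so $\zeta=\infty$ a.s. Finally, $\Gamma_H(s\pi,s\mu\lambda)=\pi_H$, so $s\pi_H$ solves \eqref{E.ODE} and must equal $\phi_H(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
Assume (a). Every subsequence has a further subsequence to which Lemma~\ref{L.Ident} applies. So the rule is Malthusian and $N_H(n)/n\to\pi_H$ along the whole sequence.

We claim that, for each $r$, the empirical laws of $K_r(v)$ are tight on the countable set of finite rooted networks. For $r=0$ this is \eqref{E.Mass}. Let $\cH$ be a finite set of rooted networks. By Lemma~\ref{L.Copies}, at most $c_\cH B_n(\cK_i)$ vertices $v$ have $K_r(v)\in\cH$ while $K_r(v)$ contains the tail of an edge counted by $B_n(\cK_i)$. Here $c_\cH$ depends only on $\cH$. For all other $v$ with $K_r(v)\in\cH$, the network $K_{r+1}(v)$ is the union of a member of $\cH$ and boundedly many members of $\cK_i$, so it lies in a finite set. Taking $i$ large proves the claim by induction.

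Each network that is not a tree has limiting frequency zero. So does each tree that is not an $r$-pattern, since it can occur as $K_r(v)$ only if it contains vertex $1$. By Lemma~\ref{L.Ped}, each $r$-pattern $H$ has limiting frequency $P(\cP_r\simeq H)$. Tightness shows that these probabilities sum to one, and (c) follows.

Clearly (c) implies (b). Assume (b). At a network with finite in-components, the list of in-components of the out-neighbors of the root is determined by a finite ball. So the empirical laws of this list converge, and are tight. Given $\epsilon>0$, there is then a finite $\cK$ such that, for large $n$ in the sequence, at most $\epsilon n$ vertices are tails of edges counted by $B_n(\cK)$. Hence $\limsup B_n(\cK)/n\le J\epsilon+E[D;D>J]$ for every $J$, which gives (a).
\end{proof}

\begin{lemma}\label{L.Prob}
In either version, suppose that for each $\epsilon>0$ there is a finite set $\cK$ with $\limsup_nP(B_n(\cK)>\epsilon n)\le\epsilon$. Then the rule is Malthusian and $G_n$ converges locally in probability to $\cP$.
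\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2)$ and a sequence of sizes. Choose finite sets $\cK'_i$ with $\limsup_nP(B_n(\cK'_i)>n/i)<\eta2^{-i}$. There is a subsequence $(n_j)$ such that each event
\[
A_j=\{B_{n_j}(\cK'_i)\le n_j/i\text{ for all }i\le j\}
\]
has probability at least $1-\eta$. Along any infinite set of indices $j$ for which $A_j$ occurs, there is no condensation. Since $P(A_j\text{ i.o.})>0$, Theorem~\ref{T.Main} shows that the rule is Malthusian and that $\cP$ is well defined.

Suppose that, along the given sequence, the empirical law of $G_n$ is at distance at least $\eta$ from the law of $\cP$ with probability at least $2\eta$, in a metric for local convergence. Then with probability at least $\eta$, this event and $A_j$ occur together for infinitely many $j$. This contradicts Theorem~\ref{T.Main}.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Sub}}

Suppose Assumption~\ref{A.Main} holds. By (i) and the monotonicity of $\bar w$, thinning gives a Markovian coupling in which $\cT(t)\subseteq\bar\cT(t)$ for all $t$. So $\cT$ does not explode and $\hat\rho(\theta)<\infty$. By (iii) we may fix $\theta'>\theta$ with $\hat\rho(\theta')>1$.

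For a function $V$ on marked trees, write $\Delta_aV(T)=V(T+a)-V(T)$. Let $\partial_uV(T)$ be the mean of $\Delta_aV(T)$ when $a$ is attached to $u$ and has a size-biased mark. Let $\chi_\theta$ be an independent exponential time of rate $\theta$, and define
\[
L(T)=E_T[\deg(\bar\cT(\chi_\theta))].
\]

\begin{lemma}\label{L.Sub}
The function $L$ is finite, monotone and submodular. It satisfies $L\ge\deg$, $E[L(\cT(0))]=\bar L$ and
\begin{equation}\label{E.Lyap}
\sum_{u\in T}\bar w(T_u)\,\partial_uL(T)\le\theta L(T).
\end{equation}
\end{lemma}

\begin{proof}
The root degree of $\bar\cT$ increases at rate $\bar w(\bar\cT(t))$. This gives $L\ge\deg$ and $E[L(\cT(0))]=\bar L$. Every marked tree is reached with positive probability, so $L$ is finite and $\bar\cT$ does not explode from any state. Conditioning on the first jump shows that the left side of \eqref{E.Lyap} equals $\theta(L(T)-\deg(T))$.

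For the other properties we truncate. Let $F(T)=(\deg(T)+\epsilon|T|)\wedge J$ and $r_u(T)=\bar w(T_u)\wedge J$. These are monotone and submodular in $T$. Let $V(T)$ be the mean of $F$ at time $\chi_\theta$ for the chain with rates $r_u$ started from $T$. Then $V(T)=J$ for $|T|\ge J/\epsilon$, and
\begin{equation}\label{E.Res}
\theta V(T)=\theta F(T)+\sum_{u\in T}r_u(T)\,\partial_uV(T).
\end{equation}
We show that $\Delta_aV(T)\ge0$ and $\Delta_a\Delta_bV(T)\le0$ by downward induction on $|T|$. Both hold for large trees. Assume they hold for all trees larger than $T$.

Subtract \eqref{E.Res} at $T$ from \eqref{E.Res} at $T+a$. Since $\partial_uV(T+a)\ge0$ and $r_u(T+a)\ge r_u(T)$,
\[
\theta\Delta_aV(T)\ge\sum_{u\in T}r_u(T)\,\partial_u\Delta_aV(T)\ge-\sum_{u\in T}r_u(T)\,\Delta_aV(T).
\]
The second inequality uses $\Delta_aV\ge0$ at trees larger than $T$. Hence $\Delta_aV(T)\ge0$.

Now take the second difference of \eqref{E.Res}. The term $u=a$ contributes $r_a(T+a)[\partial_aV(T+a+b)-\partial_aV(T+a)]$, which is nonpositive by the induction hypothesis. The same holds for $u=b$. For $u\in T$, write $r^0,r^a,r^b,r^{ab}$ and $g^0,g^a,g^b,g^{ab}$ for the values of $r_u$ and $\partial_uV$ at $T$, $T+a$, $T+b$, $T+a+b$. The induction hypothesis gives $0\le g^{ab}\le g^a\wedge g^b$. Therefore
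\begin{align*}
&r^{ab}g^{ab}-r^ag^a-r^bg^b+r^0g^0-r^0(g^{ab}-g^a-g^b+g^0)\\
&\qquad=(r^{ab}-r^0)g^{ab}-(r^a-r^0)g^a-(r^b-r^0)g^b\\
&\qquad\le(r^a-r^0)(g^{ab}-g^a)+(r^b-r^0)(g^{ab}-g^b)\le0 .
\end{align*}
Since $\Delta_a\Delta_bF\le0$, we obtain
\[
\theta\Delta_a\Delta_bV(T)\le\sum_{u\in T}r_u(T)\,\partial_u\Delta_a\Delta_bV(T)\le-\sum_{u\in T}r_u(T)\,\Delta_a\Delta_bV(T).
\]
So $\Delta_a\Delta_bV(T)\le0$, which completes the induction. Let $\epsilon\downarrow0$ and then $J\uparrow\infty$. The truncated chains can be coupled to increase to $\bar\cT$, so $V\to L$.
\end{proof}

Extend $L$ to shapes without directed cycles by $L(C)=L(\hat C)$. Define the discrete clock
\[
\ell_k=\frac{\mu}{W_k}\le\frac{\mu}{w_*k},\qquad \tau_n=\sum_{k<n}\ell_k .
\]

\begin{lemma}\label{L.Step}
Let $v\le k$ and $C=C_v(k)$.
\begin{enumerate}
\item[(i)] $E[L(C_v(k+1))|\cF_k]\le(1+\theta\ell_k)L(C)$. If $C$ is an in-tree, this conditional mean is also at most $L(C)+\ell_kQL(C)$.
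\item[(ii)] Let $U$ be a function on shapes that vanishes outside a finite hereditary set $\cK$ of in-trees. If $C\in\cK$, then
\[
E[U(C_v(k+1))|\cF_k]=U(C)+\ell_kQU(C)+o(1/k),
\]
with a deterministic bound on the error.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each new edge with head $u\in C$, the unfolding gains one leaf at every vertex $\hat u\in\hat C$ that represents $u$. All these leaves carry the mark of the new vertex. By submodularity, the increase of $L$ is at most the sum of the increases that they would cause separately. Averaging over the mark and the $D$ edges produces the size-biased law, and bounds the mean increase by
\[
\ell_k\sum_{\hat u\in\hat C}w(C_u)\,\partial_{\hat u}L(\hat C).
\]
For an in-tree this is $\ell_kQL(C)$. In general, the subtree of $\hat C$ at $\hat u$ is the unfolding of $C_u$. So Assumption~\ref{A.Main}(i), the monotonicity of $L$ and \eqref{E.Lyap} bound the expression by $\theta\ell_kL(C)$.

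(ii) Each edge hits $C$ with probability $p=w[C]/W_k=O(1/k)$. The probability of two or more hits is at most $E[Dp\min(1,Dp)]=o(1/k)$. The same quantity bounds the total difference between the probabilities of the single-hit outcomes and $\ell_k$ times the corresponding rates of the tree process.
\end{proof}

For a finite hereditary set $\cK$ of in-trees, let $\sigma$ be the first time at which $\cT(t)\notin\cK$. As $\cK$ increases to the set of all in-trees, $\sigma\uparrow\infty$ a.s. The next lemma bounds the clock without any information about condensation.

\begin{lemma}\label{L.Clock}
Almost surely,
\[
\Xi:=\sup_{v\le n}\frac vn\,e^{\theta'(\tau_n-\tau_v)}<\infty .
\]
\end{lemma}

\begin{proof}
Let $U(T)=E_T\int_0^\sigma e^{-\theta't}w(\cT(t))\,dt$ on $\cK$, and $U=0$ on all other shapes. Then $QU=\theta'U-w$ on $\cK$. Since $\hat\rho(\theta')>1$, we can choose $\cK$ so that $E[U(\cT(0))]=\mu+2\eta$ with $\eta>0$.

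Let $\Psi_k=\sum_{v\le k}U(C_v(k))$, which is nonnegative and $O(k)$. By Lemma~\ref{L.Step}(ii) and $\ell_kW_k=\mu$,
\[
E[\Psi_{k+1}-\Psi_k|\cF_k]\ge\mu+2\eta+\ell_k(\theta'\Psi_k-W_k)-o(1)=\theta'\ell_k\Psi_k+2\eta-o(1).
\]
Let $Y_k$ be the predictable part of $\Psi_k$. By Lemma~\ref{L.Copies}, $Y_k-\Psi_k=o(k)$ a.s. Hence $Y_k=O(k)$ and, for all $k$ beyond some random $k_0$,
\[
Y_k>0,\qquad Y_{k+1}\ge(1+\theta'\ell_k)Y_k+\eta .
\]
Iterating, and using $\sum_k\ell_k^2<\infty$, we find that $\sum_{k_0<u\le n}e^{\theta'(\tau_n-\tau_u)}=O(n)$. For $2k_0\le v\le n$, each term with $v/2<u\le v$ is at least $e^{\theta'(\tau_n-\tau_v)}$. This proves the bound for such $v$, and the finitely many smaller $v$ only affect the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Sub}]
Let $\cK$ be a finite hereditary set of in-trees, and put
\[
X_{v,n}=e^{-\theta(\tau_n-\tau_v)}\deg(C_v(n))\,1(C_v(n)\notin\cK).
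\]
The variable $\tau_{k+1}$ is $\cF_k$-measurable. So Lemma~\ref{L.Step}(i) shows that $e^{-\theta(\tau_k-\tau_v)}L(C_v(k))$, $k\ge v$, is a supermartingale. In particular $E[X_{v,n}]\le\bar L$.

For young vertices we need a better bound. Define $F(T)=E_T[e^{-\theta\sigma}L(\cT(\sigma))]$ on $\cK$, and $F=L$ elsewhere. Then $F\ge0$ and $QF=\theta F$ on $\cK$. Apply Lemma~\ref{L.Step}(i) to $L$ and Lemma~\ref{L.Step}(ii) to $U=L-F$. Whether or not $C_v(k)\in\cK$, this gives
\[
E[F(C_v(k+1))|\cF_k]\le(1+\theta\ell_k)F(C_v(k))+o(1/k).
\]
Since $F\ge\deg$ outside $\cK$, for each $\delta>0$ we get
\[
\limsup_{n\to\infty}\max_{\delta n\le v\le n}E[X_{v,n}]\le\epsilon_\cK:=E[e^{-\theta\sigma}L(\cT(\sigma))].
\]
By the coupling, the monotonicity of $L$ and the strong Markov property,
\[
\epsilon_\cK\le E[e^{-\theta\sigma}L(\bar\cT(\sigma))]=E\int_\sigma^\infty\theta e^{-\theta t}\deg(\bar\cT(t))\,dt .
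\]
The integral over $[0,\infty)$ has mean $\bar L<\infty$. Hence $\epsilon_\cK\to0$ as $\cK$ increases.

Let $\kappa=\theta/\theta'<1$. By Lemma~\ref{L.Clock}, $B_n(\cK)\le\Xi^\kappa\sum_{v\le n}(n/v)^\kappa X_{v,n}$. Splitting the sum at $\delta n$ gives
\[
\limsup_{n\to\infty}\frac1nE[\Xi^{-\kappa}B_n(\cK)]\le\frac{\bar L\,\delta^{1-\kappa}+\epsilon_\cK}{1-\kappa}.
\]
The right side can be made arbitrarily small, and $\Xi<\infty$ a.s. So Lemma~\ref{L.Prob} applies.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{C.Deg}]
Take $\bar w=A(\xi)+c\deg$, which is monotone and submodular. At each birth, the total jump rate of $\bar\cT$ increases by an i.i.d.\ amount with mean $c+E[d(\xi)A(\xi)]/\mu$. So there is no explosion. Also $E[\bar w(\bar\cT(t))]=E[A(\xi)]e^{ct}$, and Assumption~\ref{A.Main} holds. For the last claim, choose $0<c<\theta<w_*/\mu$ and add a constant to $A$. Then $\hat\rho(\theta)\ge w_*/(\mu\theta)>1$.
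\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.PR}]
The function $Z=\sum_ka_kP_k$ is unchanged by unfolding and is additive over the vertices of a tree. So we may take $\bar w=Z^\gamma$. Put $R(\theta)=d\hat\rho(\theta)$.

From its birth, the subtree of each child of the root is a copy of the tree process, independent of the past. In the absence of explosion, $E[P_k(\cT(\cdot))]$ is therefore the convolution of $M$ with $E[P_{k-1}(\cT(\cdot))]$. Thus $E[P_k(\cT(\chi_\theta))]=R(\theta)^k$, and Jensen's inequality gives
\begin{equation}\label{E.Jensen}
\theta R(\theta)\le\Phi(R(\theta))^\gamma .
\end{equation}
The same argument applies to the bounded rule $w\wedge J$, which does not explode; call its transform $R_J$. Choose $\theta_0>2\Phi(1/2)^\gamma$. The function $R_J$ is continuous and tends to zero, and by \eqref{E.Jensen} it never equals $1/2$ on $[\theta_0,\infty)$. So $R_J(\theta_0)<1/2$, and the truncated tree has mean size at most $2$ at time $\chi_{\theta_0}$. Letting $J\to\infty$ shows that $\cT$ does not explode and that $R(\theta_0)\le1/2$.

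Fix $z>d$ with $\Phi(z)<\infty$, and let $\theta_1=\inf\{\theta:R(\theta)<z\}$. This is finite, and it is positive because $R(\theta)\ge a_0^\gamma/\theta$. For $\theta>\theta_1$ we have $E[Z(\cT(\chi_\theta))]\le\Phi(z)$. By monotonicity $E[Z(\cT(t))]\le\Phi(z)e^{\theta t}$, and so $M(t)\le\Phi(z)^\gamma e^{\gamma\theta t}$. Hence $R$ is finite and continuous on $(\gamma\theta_1,\infty)$, and $R(\theta_1)=z>d$. Assumption~\ref{A.Main} holds with $\theta=\theta_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.CBP}]
We check the hypothesis of Lemma~\ref{L.Prob}. Let $X_v(k)$ be the sum of $D_u+\deg(C_u(k))$ over $u\in C_v(k)$. A new vertex of out-degree $D$ joins $C_v(k)$ with probability at most $DC_fX_v(k)/(f_*k)$, and it then increases $X_v$ by at most $2D$. So
\[
E[X_v(n)]\le2\mu\prod_{k=v}^{n-1}\Big(1+\frac{2C_fE[D^2]}{f_*k}\Big),
\]
which is bounded for $v\ge\delta n$. Only finitely many shapes are compatible with a given bound on $X_v$. Thus the mean fraction of vertices with in-component outside a large finite set is small, uniformly in large $n$. Since $\mu<\infty$, these vertices contain only a small fraction of the nodes of the tree before collapsing.

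By \cite[Theorem 1]{RTV}, under the stated condition the empirical in-degree law of that tree converges to the law with tails $\prod_{j=1}^kf(j)/(\lambda+f(j))$. The mean of this law is $\hat\rho(\lambda)=1$, which is also the limit of the empirical mean. So the in-degrees of the nodes are uniformly integrable, and a small fraction of the nodes receives a small fraction of the edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Copy}]
The $i$th link of $x$ can be computed with a stack. Start at $x$ with the single letter $i$. At each step remove the top letter $i'$, read the mark of the current vertex, move along its edge $j_{i'}$, and put the word $\omega_{i'}$ on the stack. The link ends at the vertex reached when the stack is empty.

This computation follows a directed path. In $\cP$, after finitely many steps such a path only meets vertices created as parents in Definition~\ref{D.Ped}. Since $w$ ignores the mark of the root, each of these has a fresh mark of law $h$. From then on the stack performs a depth-first exploration of finitely many Galton--Watson trees, so it empties a.s. The links pointing to a vertex $v$ come from the finite set $C_v$. Hence each ball of the graph of links is a.s.\ determined by a finite ball of $\cP$. The claim follows from Theorem~\ref{T.Sub} and the continuous mapping theorem.
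\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Osc}]
Let the marks be uniform on $\{1,\mathrm i,-1,-\mathrm i\}\subset\mathbb C$, and let the out-degree be $d$. Let $S_v$ be the sum of the marks of the heads of the edges leaving $v$. Put $g_v=e^{\mathrm i\pi/4}S_v/|S_v|$, with $g_v=0$ if $S_v=0$, and give $v$ the weight
\[
w_v=1+\tfrac12\operatorname{Re}(\bar\xi_vg_v).
\]
Given $g_v$, we have $E[w_v]=1$ and $E[w_v\xi_v]=g_v/4$. The mean mark of a chosen head is $z_n=\sum_{v\le n}w_v\xi_v/W_n$. Its increments are $O(1/n)$, and
\[
E[z_{n+1}-z_n|\cF_n]=\frac{E[g_{n+1}|\cF_n]/4-z_n}{W_n}+O(n^{-2}),\qquad \frac n2\le W_n\le\frac{3n}2 .
\]
Write $u_n=z_n/|z_n|$. By Chebyshev's inequality we may fix $d$ so large that $|E[g_{n+1}|\cF_n]-e^{\mathrm i\pi/4}u_n|\le1/10$ whenever $|z_n|\ge1/100$. In that region, the numerator above has component at least $0.15-|z_n|$ along $u_n$, and at least $0.15$ along $\mathrm iu_n$.

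With positive probability the first $n_0$ marks all equal $1$, so that $z_{n_0}=1$. We have $|z_{n+1}|\ge|z_n|+\operatorname{Re}(\bar u_n(z_{n+1}-z_n))$. For large $n_0$, the martingale part of the sum of these radial increments oscillates by less than $1/100$ after time $n_0$ with conditional probability at least $1/2$. The radial drift is positive on $1/100\le|z_n|\le1/10$, up to summable errors. So with positive probability $|z_n|\ge1/100$ for all $n\ge n_0$. On this event the tangential drift over $[n,2n]$ is bounded below, while the martingale part of $z_n$ converges. Therefore, almost surely on this event,
\begin{equation}\label{E.Osc}
\liminf_{n\to\infty}\max_{n\le k\le2n}|z_k-z_n|>0 .
\end{equation}

The average mark $y_n$ of the heads of all edges of $G_n$ is a bounded local statistic, and $y_n=n^{-1}\sum_{k<n}z_k+o(1)$ a.s. Suppose $y_n$ converged in probability. Since $z_n$ is Lipschitz in $\log n$, comparing $y_n$ with $y_{\lfloor(1+\epsilon)n\rfloor}$ shows that $z_n$ would converge in probability. The same Lipschitz property would then make the maximum in \eqref{E.Osc} tend to zero in probability, a contradiction.
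\end{proof}

\end{document}
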